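\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}
\title{The Uniqueness of Degroupoidification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
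\noindent
Baez, Hoffnung and Walker proved that degroupoidification is a functor from groupoids and tame spans to real vector spaces. We prove two converses. First, it is the only such functor $F$ that preserves products, sends the point to $\R$, and satisfies $\dim F(BG^n)\le C^{n^2}$ for every finite group $G$ and all large $n$, with $C$ independent of $G$. If $C$ may depend on $G$, there is a continuum of others. Second, over an algebraically closed field of characteristic zero, every symmetric monoidal functor from the spans in a $(2,1)$-category with finite limits to vector spaces is the degroupoidification of an essentially unique left exact functor to finite groupoids. We deduce this from a classification valid for every $\infty$-category with finite limits. No semisimplicity or positivity is assumed. The classification fails in positive characteristic, and it fails for super vector spaces.
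\end{abstract}

\section{Introduction}

A span of finite sets becomes a matrix once we count its elements. A span of groupoids also becomes a matrix, provided we count an object with $n$ automorphisms as $1/n$ of an object \cite{BD}. Baez, Hoffnung and Walker \cite{BHW} call this process `degroupoidification'. Their main theorem says that it is a functor
\[ D\maps \Span\to\Vect_\R , \]
where $\Span$ is the category of groupoids and `tame' spans: those for which the relevant sums converge.

Could we have counted differently? For finite groupoids, certainly. Let $BG$ be the one-object groupoid with automorphism group $G$. Degroupoidification assigns it a line, but we could use the class functions on $G$ instead, letting spans act by restriction and induction. Or we could use the Burnside ring of $G$. We could also change the source, and ask how to turn the spans in some other category into linear operators. It would be reasonable to expect a great variety of answers.

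We shall see that there are very few. Theorem \ref{unique} says that on \emph{tame} spans, any alternative to degroupoidification must be enormous: its dimensions on the powers of suitable finite groups exceed $C^{n^2}$, however large we take $C$. The Burnside ring shows that this is the right threshold. Theorem \ref{universal} treats spans in an arbitrary $\infty$-category with finite limits. It says that in characteristic zero, every way of linearizing these that respects tensor products comes from counting in $\infty$-groupoids, and that the $\infty$-groupoids can be recovered from the linear algebra. In this setting, groupoidification is always possible, and in only one way.

The theorem of \cite{BHW} has been extended in several directions. G\'alvez-Carrillo, Kock and Tonks \cite{GKT} replaced groupoids by $\infty$-groupoids, and Kock and M\o ller \cite{KM1,KM2} decorated the spans to obtain signs and complex numbers. Morton \cite{Morton} gave a version with values in 2-vector spaces. The same way of counting underlies Quinn's finite total homotopy field theory \cite{Quinn,FMP}, and Kim \cite{Kim} has built related theories from half-exact functors. The closest earlier uniqueness result is due to Harpaz \cite{Harpaz}: a functor on spans of finite $m$-groupoids is determined by its value at the point if it preserves colimits indexed by finite $m$-groupoids. (See also \cite[Section 3.4]{KM1}.) For vector spaces, that hypothesis includes the statement $F(BG)\cong F(1)$. In Theorem \ref{unique} this statement is the main thing to be proved, and in Theorem \ref{universal} it is usually false.

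Our methods owe much to other subjects. The idea that a growth condition forces an invariant to count something goes back to Freedman, Lov\'asz and Schrijver \cite{FLS}. The polynomial that drives our first proof is the one that governs Knop's interpolation of the representations of $\mathrm{GL}(n,\F_q)$ \cite{Knop}. Our second proof uses a trace argument of Schrijver \cite{Schrijver}, also found in the work of Etingof and Penneys \cite{EP}, to reach Deligne's theorem on tensor categories \cite{Deligne}. Whistler \cite{Whistler} has taken this route for graph parameters. We then use a form of Brown representability \cite{Brown}.

Section \ref{results} states the two theorems. Section \ref{examples} gives examples, most of which show that some hypothesis is needed. Sections \ref{tame} and \ref{monoidal} contain the two proofs, and can be read independently. Appendix \ref{appendix} proves two lemmas from homotopy theory.

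\section{Degroupoidification and Its Converses}\label{results}

As in \cite{BHW}, our groupoids are essentially small and have finite automorphism groups. We write $\ul X$ for the set of isomorphism classes of $X$, and call $X$ {\bf finite} if this set is finite. We call $X$ {\bf tame} if its {\bf cardinality}
\[ |X|=\sum_{[x]\in\ul X}\frac{1}{|\Aut(x)|} \]
is finite. Given a span $Y\xleftarrow{q}S\xrightarrow{p}X$ from $X$ to $Y$, let $S_{y,x}$ be the full subgroupoid of those $s$ with $q(s)\cong y$ and $p(s)\cong x$. The span is {\bf tame} if each $S_{y,x}$ is tame and, for fixed $y$, is nonempty for only finitely many $[x]$ \cite[Section 5.2]{BHW}. Groupoids and equivalence classes of tame spans, composed by weak pullback, form the category $\Span$. The functor $D$ sends $X$ to $\R^{\ul X}$, and $S$ to the operator with matrix
\begin{equation}\label{matrix}
 D(S)_{[y][x]}=|\Aut(x)|\,|S_{y,x}| .
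\end{equation}

A tame span into a disjoint union is just a family of tame spans into the summands. So disjoint unions are products in $\Span$, and $D$ preserves products. Finite disjoint unions are biproducts, so any product-preserving functor $F$ to vector spaces is {\bf additive}: $F(S+S')=F(S)+F(S')$.

\begin{definition}
A functor $F\maps\Span\to\Vect_k$ {\bf grows slowly} if there is a constant $C\ge1$ such that, for every finite group $G$, we have $\dim F(BG^n)\le C^{n^2}$ for infinitely many $n$.
\end{definition}

\noindent
For example, any functor that is monoidal on spans of finite groupoids grows slowly, since its dimensions are finite and multiplicative.

\begin{thm}\label{unique}
Let $k$ be a field, and let $F\maps\Span\to\Vect_k$ be a functor that preserves products and grows slowly.
\begin{enumerate}
\item If $k$ has positive characteristic, then $F=0$.
\item If $k$ has characteristic zero, there are isomorphisms $F(X)\cong F(1)^{\ul X}$ under which every span of finite groupoids acts by the rational matrix in Equation \ref{matrix}.
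\item If $k=\R$ and $\dim F(1)=1$, then $F$ is naturally isomorphic to $D$.
\end{enumerate}
\end{thm}

\begin{proof} This occupies Section \ref{tame}. \end{proof}

\noindent
Part 3 is false over $\mathbb C$, where we can apply a discontinuous field automorphism to every matrix entry.

Now let $\cC$ be any essentially small $\infty$-category with finite limits \cite{HTT}. The reader may keep in mind a $(2,1)$-category with a terminal object and weak pullbacks. Let $\Span(\cC)$ be the ordinary category whose morphisms are equivalence classes of spans in $\cC$. It is symmetric monoidal under $\times$. Given a functor $F$ on a category of spans and a map $f\maps X\to Z$, the spans with legs $f$ and $1_X$ give operators
\[ f^*\maps F(Z)\to F(X),\qquad f_!\maps F(X)\to F(Z). \]

A symmetric monoidal functor $F\maps\Span(\cC)\to\Vect_k$ amounts to commutative algebras $F(X)$, algebra homomorphisms $f^*$ and linear maps $f_!$, functorial in the homotopy class of $f$, obeying three rules:
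\begin{itemize}
\item {\bf K\"unneth formula}: $F(1)=k$, and the projections induce isomorphisms $F(X)\otimes F(Y)\cong F(X\times Y)$.
\item {\bf Base change}: given $f\maps X\to Z$ and $g\maps Y\to Z$, with projections $u,v$ from $X\times_ZY$ to $X,Y$, we have $g^*f_!=v_!u^*$.
\item {\bf Projection formula}: $f_!(a\,f^*b)=f_!(a)\,b$.
\end{itemize}
Indeed, the product on $F(X)$ is pullback along the diagonal, and the last two rules are identities between spans. Conversely, such data define $F(S)=q_!p^*$. The same holds for super vector spaces. We write $\int_X$ for $f_!$ when $f\maps X\to1$.

How can we construct such functors? Call an $\infty$-groupoid {\bf almost finite} if it has finitely many components and all its homotopy groups are finite. Infinitely many of these groups may be nontrivial.

\begin{definition}
A {\bf model} of $\cC$ is a functor $\Phi$ from $\cC$ to almost finite $\infty$-groupoids that preserves finite limits.
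\end{definition}

We would like to count a component $x\in\pi_0\Phi X$ using its {\bf homotopy cardinality}
\begin{equation}\label{hcard}
 \prod_{i\ge1}|\pi_i(\Phi X,x)|^{(-1)^i}.
\end{equation}
This product need not converge, so we ask only for numbers that behave as it would. If a map $X\to Z$ sends $x\in\pi_0\Phi X$ to $z$, let $[z:x]$ be the index of the image of $\pi_1(\Phi X,x)$ in $\pi_1(\Phi Z,z)$.

\begin{definition}
A {\bf weight} on a model $\Phi$ assigns a number $\mu(x)\in k^\times$ to each $X\in\cC$ and $x\in\pi_0\Phi X$, such that $\mu=1$ when $X$ is terminal, and
\begin{equation}\label{weight}
 \frac{\mu(w)\,\mu(z)}{[z:w]}=\frac{\mu(x)}{[z:x]}\,\frac{\mu(y)}{[z:y]}
\end{equation}
whenever $W$ is a pullback $X\times_ZY$ and $w\in\pi_0\Phi W$ has images $x,y,z$.
\end{definition}

Given a weighted model, set $D_{\Phi,\mu}(X)=k^{\pi_0\Phi X}$. Let $f^*$ be pullback of functions, and define $f_!$ on the standard basis by
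\begin{equation}\label{push}
 f_!\,\delta_x=\frac{\mu(x)}{\mu(fx)}\,\delta_{fx}.
\end{equation}
For finite groupoids, with $\Phi$ the inclusion and $\mu(x)=1/|\Aut(x)|$, this is degroupoidification in the convention $\alpha=1$ of \cite[Section 3]{BHW}. Recall that $X\in\cC$ is {\bf truncated} if for some $n$ all the spaces $\Map(T,X)$ are $n$-groupoids.

\begin{thm}\label{universal}
Let $k$ be algebraically closed of characteristic zero. Then $(\Phi,\mu)\mapsto D_{\Phi,\mu}$ is an equivalence between:
\begin{itemize}
\item the groupoid of weighted models of $\cC$ and homotopy classes of weight-preserving equivalences;
\item the groupoid of symmetric monoidal functors $\Span(\cC)\to\Vect_k$ and monoidal natural isomorphisms.
\end{itemize}
If every object of $\cC$ is truncated, each model has exactly one weight, namely homotopy cardinality.
\end{thm}

\begin{proof} This occupies Section \ref{monoidal}. \end{proof}

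\noindent
In particular, when $\cC$ is a $(2,1)$-category its models take values in finite groupoids, and every symmetric monoidal functor is a model followed by ordinary degroupoidification.

Weights cannot be omitted in general. If $\cC$ is opposite to the $\infty$-category of finite CW complexes, the one-point model has the weight $K\mapsto a^{\chi(K)}$ for each $a\in k^\times$, where $\chi(K)$ is the Euler characteristic. This gives Quinn's Euler theory \cite{Quinn}.

\section{Examples and Counterexamples}\label{examples}

\subsection{Burnside Rings}

In Theorem \ref{unique}, the constant $C$ must not depend on $G$. To see this we adapt a familiar deformation of the Burnside ring to tame spans; compare \cite{BO,Knop}. Recall that the Burnside ring $A(G)$ is the Grothendieck ring of finite $G$-sets.

\begin{proposition}
For each real $s\ge1$ there is a product-preserving functor $B_s\maps\Span\to\Vect_\R$ with $B_s(BG)=\R\otimes A(G)$. These functors are pairwise nonisomorphic, and $\dim B_s(BG^n)\le C_G^{\,n^2}$ for $C_G=|G|^{\log_2|G|}$.
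\end{proposition}

\begin{proof}
Set $B_s(X)=\prod_{[x]}\R\otimes A(\Aut(x))$. A connected groupoid over $X$ is given by a homomorphism $K\to\Aut(x)$, say with kernel $N$ and image $I$. Assign it the vector $|N|^{-s}[\Aut(x)/I]$. Summing over components gives a vector $\rho(\Psi)$ for every tame span $\Psi$ from $1$ to $X$. The sum converges because $|N|^{-s}\le|\Aut(x)|/|K|$. Every vector with nonnegative coordinates arises this way: expand a coordinate as $\sum_{j\ge0} d_j2^{-js}$ with bounded natural numbers $d_j$, and use $d_j$ copies of $B(I\times\Z/2^j)$.

Given a tame span $S$, let $B_s(S)$ be the row-finite matrix whose column at $[\Aut(x)/I]$ is $\rho(S\circ BI)$. The functor $S\circ BK\to S\circ BI$ is a weak pullback of $BK\to BI$. So it is bijective on isomorphism classes, and surjective on automorphism groups with kernel $N$. Thus $\rho(S\circ BK)=|N|^{-s}\rho(S\circ BI)$. Summing nonnegative terms, we obtain $B_s(S)\rho(\Psi)=\rho(S\circ\Psi)$. Since the vectors $\rho(\Psi)$ span $B_s(X)$, this makes $B_s$ a functor.

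The span $1\leftarrow B(\Z/2)\to1$ acts by $2^{-s}$, which distinguishes these functors. Finally, each subgroup of a group of order $r$ has a generating set of size at most $\log_2r$, so there are at most $r^{\log_2r}$ subgroups.
\end{proof}

\subsection{Profinite Groups}

Theorem \ref{unique} also needs infinite tame groupoids. Using Theorem \ref{universal} we can list the symmetric monoidal functors that appear when we leave them out. A profinite group is {\bf small} if it has finitely many continuous homomorphisms to each finite group.

\begin{proposition}
Let $k$ be algebraically closed of characteristic zero. Up to isomorphism, the symmetric monoidal functors from spans of finite groupoids to $\Vect_k$ are the degroupoidifications of
\[ X\mapsto\Map(B\Gamma_1,X)\times\cdots\times\Map(B\Gamma_r,X), \]
where $r\ge0$, the $\Gamma_i$ are small profinite groups, and $\Map$ is the groupoid of continuous functors. The span $1\leftarrow BG\to1$ acts by $\prod_i\bigl(|\Hom(\Gamma_i,G)|/|G|\bigr)$.
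\end{proposition}

\begin{proof}
The displayed functors are models. Conversely, any model $\Phi$ is a filtered colimit of functors $\Map(K_\alpha,-)$ with $K_\alpha$ finite. The set $P=\lim\pi_0K_\alpha$ is finite, since its continuous maps to $\{0,1\}$ form the finite set $\Phi(\{0,1\})$. By Lemma \ref{limits}, each $c\in P$ lifts to a compatible choice of base points. Put $K'_\alpha=\coprod_{c\in P}B\pi_1(K_\alpha,c)$. Eventually $K'_\alpha$ is a union of components of $K_\alpha$, and by compactness it contains the image of some $K_\beta$. So we may replace $K_\alpha$ by $K'_\alpha$, and take $\Gamma_c=\lim\pi_1(K_\alpha,c)$. These groups are small because each $\Phi(BG)$ is finite.
\end{proof}

\noindent
So even over $\mathbb C$, such a functor gives every finite groupoid a nonnegative rational `cardinality'. This is one obstacle to finding the naturally complex cardinality sought in \cite[Section 1]{BHW}.

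\subsection{Representation Rings}

Theorem \ref{universal} fails in characteristic $p>0$. Send a finite groupoid $X$ to $k\otimes R(X)$, where $R(X)$ is the Grothendieck ring of its complex representations. Restriction and left Kan extension obey base change \cite{Morton} and the projection formula, and $R(X\times Y)\cong R(X)\otimes R(Y)$. So we obtain a symmetric monoidal functor. Its value on $B(\Z/p)$ is $k[t]/(t-1)^p$, which is not the algebra of functions on a set. We do not attempt a classification in this characteristic.

\subsection{Complex Tori}

The theorem also fails if we allow super vector spaces. The example uses the cohomology of tori, in the spirit of Frohman and Nicas \cite{FN}, with a finite factor added to make base change hold exactly.

\begin{proposition}\label{super}
Let $k$ have characteristic zero, and let $\cC$ be the $\infty$-category of perfect complexes of abelian groups. There is a symmetric monoidal functor $F$ from $\Span(\cC)$ to super vector spaces for which $F(\Z)$ is the exterior algebra on two odd generators.
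\end{proposition}

\begin{proof}
Let $M_X=\bigoplus_iH_i(X)$, with torsion subgroup $T_X$ and free quotient $N_X$. Let $E=\mathbb C/\Z[i]$, and form the compact complex Lie group
\[ A_X=(N_X\otimes E)\times T_X^4 . \]
Set $F(X)=H^*(A_X;k)$. Let $\int_X$ be $|T_X|^{-2}$ times evaluation on the fundamental class. By Poincar\'e duality we may define $f_!$ as the adjoint of $f^*$ for the pairings $\int ab$. Everything is then clear except base change.

For $W=X\times_ZY$, base change says $\int_Zf_!a\cdot g_!b=\int_Wu^*a\cdot v^*b$. Let $\delta\in F(Z)$ be $|T_Z|^2$ times the class dual to the origin. The change of variables $(z,z')\mapsto(z,z-z')$ shows that the left side is $\int_{X\oplus Y}(a\otimes b)\,(f-g)^*\delta$. So it suffices to show that for any fiber sequence $W\xrightarrow{j}V\xrightarrow{h}Z$,
\begin{equation}\label{tori}
 \int_Va\;h^*\delta=\int_Wj^*a .
\end{equation}

Let $I=\ker(M_W\to M_V)\cong\operatorname{coker}(M_V\to M_Z)$. If $I$ is infinite, the image of $A_V$ has smaller dimension than $A_Z$, and the image of $A_W$ has smaller dimension than $A_W$. Then both sides vanish.

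Suppose $I$ is finite. The complex $N_W\to N_V\to N_Z$ then has finite homology groups, of orders $1,n_1,n_2$, say. The complex $T_W\to T_V\to T_Z$ is exact in the middle, and its first map has kernel $I$. Multiplicativity of Euler characteristics for $0\to T\to M\to N\to0$ gives
\begin{equation}\label{euler}
 |I|^2=\frac{|T_W|\,|T_Z|}{|T_V|}\cdot\frac{n_2}{n_1}.
\end{equation}
Let $c$ be the fundamental class of the image of $A_W$ in $A_V$. The group $A_W$ covers this image with degree $n_1^2|I|^4$. The kernel of $A_V\to A_Z$ consists of $n_2^2$ translates of it by elements of the connected group $N_V\otimes E$. So the two sides of Equation \ref{tori} are
\[ |T_V|^{-2}|T_Z|^2n_2^2\,\langle a,c\rangle
\qquad\text{and}\qquad |T_W|^{-2}|I|^4n_1^2\,\langle a,c\rangle . \]
These agree by Equation \ref{euler}.
\end{proof}

\noindent
Forgetting the grading gives a monoidal functor to $\Vect_k$. So the word `symmetric' in Theorem \ref{universal} is needed too.

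\section{Linearizing Tame Spans}\label{tame}

Here we prove Theorem \ref{unique}. Slow growth will force certain groupoids to act with integer eigenvalues. But these groupoids have cardinality less than $1$, so they can be substituted into power series, and we shall see that the two facts are incompatible.

\subsection{Groupoids as Scalars}

Fix a finite group $H$. For a tame groupoid $\Lambda$ with a functor to $BH$, let $\|\Lambda\|=|H|\,|\Lambda|$. This is the cardinality of the weak pullback $\Lambda\times_{BH}1$, so it is multiplicative under weak pullback over $BH$. Let $T(H)$ consist of the formal sums
\[ u=\sum_c a_c\,c,\qquad a_c\in\Z,\qquad \|u\|=\sum_c|a_c|\,\|c\|<\infty, \]
where $c$ runs over equivalence classes of connected groupoids over $BH$. This is the Grothendieck ring of tame groupoids over $BH$. It is commutative, and its norm is complete and submultiplicative. Hence:
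\begin{equation}\label{unit}
 \|u\|<1\quad\Longrightarrow\quad 1-u\text{ is invertible in }T(H).
\end{equation}
For any additive functor $F$, this ring acts on $F(BH)$, with $\Lambda$ acting through the span $BH\leftarrow\Lambda\to BH$ whose legs are equal.

In particular the Burnside ring $A(H)$ acts, with $[H/M]$ acting as $j_!j^*$ for $j\maps BM\to BH$. We recall its structure \cite[Chapter 2]{Bouc}. The {\bf mark} of an $H$-set at a subgroup $M$ is its number of $M$-fixed points. If $|H|$ is invertible in $k$, the marks identify $k\otimes A(H)$ with the functions on conjugacy classes of subgroups. The idempotent $e^H_M$ supported at $M$ is a linear combination of the $[H/M']$ with $M'\subseteq M$. Writing $v|_M$ for $j^*v$, we obtain
\begin{equation}\label{idem}
 v|_M=0\ \Longrightarrow\ e^H_Mv=0\ \Longrightarrow\ e^M_M(v|_M)=0 .
\end{equation}
The second implication holds because the restriction of $e^H_M$ to $M$ has mark $1$ at $M$.

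\subsection{Counting Subspaces}

\begin{lemma}\label{subspaces}
Let $F$ be additive and grow slowly, with constant $C$. Let $v\in F(BH)$ restrict to zero on every proper subgroup of $H$. Let $\ell>C^4$ be a prime not dividing $|H|$, and suppose $\ell|H|$ is invertible in $k$. Given a simple $\F_\ell H$-module $V$, put $q=|\End_H(V)|$ and $h=|V^H|$, and let $t\in T(H)$ be the class of $B(V\rtimes H)$. Then for some $r$,
\[ \prod_{i=0}^{r-1}(ht-q^i)\;v=0 . \]
\end{lemma}

\begin{proof}
The submodules $W\subseteq V^r$ form the lattice of subspaces of $\F_q^r$. Write $W\cong V^{\rk W}$, and let $\beta(W)$ be the M\"obius function of the interval from $W$ to $V^r$. Then
\[ \sum_W\beta(W)\,y^{\rk W}=\prod_{i=0}^{r-1}(y-q^i), \]
since for $y=q^m$ both sides count surjective linear maps $\F_q^m\to\F_q^r$.

Let $K=V^r\rtimes H$, with projection $\pi\maps BK\to BH$, and set $v_r=e^K_K\pi^*v$. Consider
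\[ \epsilon=\sum_W\beta(W)\,h^{\rk W-r}\,[K/(W\rtimes H)]\in k\otimes A(K). \]
The $K$-set $K/(W\rtimes H)$ is $V^r/W$ with its affine action. Its mark at $W'\rtimes H$ is $h^{r-\rk W}$ if $W'\subseteq W$, and $0$ otherwise. So $\epsilon$ and $e^K_K$ have the same marks at all the subgroups $W'\rtimes H$. Since $\ell\nmid|H|$, every subgroup mapping onto $H$ is conjugate to one of these. For any other subgroup $M$ we have $(\pi^*v)|_M=0$, and thus $e^K_M\pi^*v=0$. It follows that $v_r=\epsilon\,\pi^*v$. The class of $B(W\rtimes H)$ in $T(H)$ is $t^{\rk W}$, so
\[ \pi_!v_r=\sum_W\beta(W)\,h^{\rk W-r}\,t^{\rk W}v=h^{-r}\prod_{i=0}^{r-1}(ht-q^i)\;v . \]

Suppose the lemma fails, so that every $v_r$ is nonzero. Let $G=V\rtimes H$, and let $w\in F(BG^n)$ be the pullback of $v$ along the projection of the first factor onto $H$. Each submodule $W\subseteq V^n$ gives a subgroup $M=W\rtimes H$ of $G^n$, with $H$ embedded diagonally. Here $e^M_M(w|_M)$ is a copy of $v_{\rk W}$, so $e^{G^n}_Mw\ne0$ by (\ref{idem}). Nonconjugate subgroups give orthogonal idempotents, hence independent vectors. There are at least $q^{\lfloor n^2/4\rfloor}$ subspaces of $\F_q^n$, and a subgroup has at most $|G|^n$ conjugates. So for all $n\ge1$,
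\[ \dim F(BG^n)\ge q^{\lfloor n^2/4\rfloor}\,|G|^{-n}. \]
Since $q\ge\ell>C^4$, this contradicts slow growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}, part 1]
Suppose $k$ has characteristic $p$ and $F\ne0$. Since $F$ preserves products, $F(BG_0)\ne0$ for some finite group $G_0$. The functor $F'=F(BG_0\times-)$ is additive. It grows slowly, since $G_0\times G^n$ is a retract of $(G_0\times G)^n$. Apply Lemma \ref{subspaces} to $F'$, with $H=1$, any $v\ne0$, and $V=\F_\ell$ for a large prime $\ell$.

Let $\m\subset T(1)$ be a maximal ideal containing the annihilator of $v$. Modulo $\m$ we have $p\equiv0$ and $\ell t\equiv\ell^i$ for some $i$. Hence $t^{p-1}\equiv1$. But $\|t\|=1/\ell$, so this contradicts (\ref{unit}).
\end{proof}

\begin{lemma}\label{injective}
Let $F$ be additive and grow slowly, and let $k$ have characteristic zero. For any finite group $G$, restriction along $i\maps1\to BG$ is injective.
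\end{lemma}

\begin{proof}
Otherwise take a nonzero vector in the kernel, and a minimal subgroup $H$ on which it has a nonzero restriction $v$. Then $H\ne1$. Choose distinct primes $\ell_1,\ell_2>C^4$ not dividing $|H|$, and a nontrivial simple $\F_{\ell_j}H$-module $V_j$ for each. Then $V_j^H=0$, and the corresponding elements $t_j\in T(H)$ have $\|t_j\|=1/|V_j|\le1/2$.

Let $\m\subset T(H)$ be a maximal ideal containing the annihilator of $v$. By Lemma \ref{subspaces}, $t_j\equiv N_j$ modulo $\m$, where $N_j$ is a power of $\ell_j$. By (\ref{unit}), $N_j\ne1$. For any $n$ there are integers $a_1,a_2$ with
\[ a_1N_1^n+a_2N_2^n=1 . \]
Expand $|a_j|$ in base $N_j$, and then replace each power of $N_j$ on the left by the same power of $t_j$. We obtain $u\in T(H)$ with $u\equiv1$ and $\|u\|\le(N_1+N_2)2^{1-n}$. For large $n$ this contradicts (\ref{unit}).
\end{proof}

\subsection{Recovering the Matrix}

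\begin{proof}[Proof of Theorem \ref{unique}, parts 2 and 3]
Let $\chi\maps T(1)\to\End(F(1))$ be the action of tame groupoids. Consider $1\xrightarrow{i}BG\xrightarrow{c}1$. We have $i^*c^*=1$ and $c_!i_!=1$. Also $i^*i_!=|G|$, since $1\times_{BG}1$ is the set $G$. By Lemma \ref{injective}, all four maps are therefore invertible, and
\[ \chi(BG)=c_!c^*=(i^*i_!)^{-1}=1/|G| . \]
So $\chi(\Lambda)=|\Lambda|$ for every finite groupoid $\Lambda$.

Any groupoid $X$ is the product in $\Span$ of its components $X_x$. Applying $c_!$ to each gives an isomorphism $F(X)\cong F(1)^{\ul X}$. Given a tame span $S$ from $X$ to $Y$, the $y$th coordinate of $F(S)$ is a finite sum over $[x]$, whose terms are restriction to $X_x$ followed by the span $1\leftarrow S_{y,x}\to X_x$. Since $c_!^{-1}=i_!$, the matrix entries of $F(S)$ are
\[ \chi(S_{y,x}\times_{X_x}1). \]
The groupoid appearing here has cardinality $|\Aut(x)|\,|S_{y,x}|$. This proves part 2. It also reduces part 3 to showing that the ring homomorphism $\chi\maps T(1)\to\R$ is cardinality on all tame groupoids.

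The binomial series for $\sqrt{1\pm4u}$ has integer coefficients, and converges in $T(1)$ when $\|u\|<1/4$. In that case $1\pm4\chi(u)$ are squares in $\R$, so $|\chi(u)|\le1/4$. Applying this to integer multiples of $u$ shows that $\chi$ is continuous. It agrees with cardinality on the dense subring of finite sums, hence everywhere.
\end{proof}

\section{Groupoidifying a Monoidal Functor}\label{monoidal}

We turn to Theorem \ref{universal}. Throughout this section $k$ is algebraically closed of characteristic zero, and $F\maps\Span(\cC)\to\Vect_k$ is symmetric monoidal. The hardest step is to show that the algebras $F(X)$ have no nilpotents.

\subsection{Dimensions}

Each $X$ is self-dual in $\Span(\cC)$, by way of its diagonal $\Delta$. So $F(X)$ is finite-dimensional, and the pairing $\int_Xab$ is nondegenerate, with copairing $\Delta_!1$. By the projection formula, $f_!$ is adjoint to $f^*$. The algebra $F(X)$ is a product of local algebras, one for each {\bf point}, that is, each homomorphism $x\maps F(X)\to k$.

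For $p\maps Y\to X$ we write $[Y/X]=p_!1\in F(X)$. Base change and the projection formula give
\[ [Y\times_XY'/X]=[Y/X]\,[Y'/X] . \]
For a finite CW complex $K$, let $X^K$ be the limit of the constant $K$-shaped diagram at $X$. This construction turns pushouts in $K$ into pullbacks, and a base point of $K$ makes $X^K$ an object over $X$. Put $LX=X^{S^1}=X\times_{X\times X}X$ and $e_X=[LX/X]$.

\begin{lemma}\label{handle}
We have $\dim F(X)=\int_{LX}1$. On a local factor of $F(X)$ that is a field, $e_X$ is nonzero. On any other local factor, $e_X^2=0$.
\end{lemma}

\begin{proof}
By base change $e_X=\Delta^*\Delta_!1=\sum a_ib_i$ for dual bases $a_i,b_i$. So $\int_Xe_Xa$ is the trace of multiplication by $a$. Taking $a=1$ gives the dimension. On a local factor, this trace is nonzero at the identity and zero on the maximal ideal. So there $e_X$ is nonzero and annihilates the maximal ideal. If that ideal is nonzero, $e_X$ is not a unit, so it lies in the ideal and annihilates itself.
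\end{proof}

Since $L$ preserves pullbacks, we obtain
\begin{equation}\label{dimension}
 \dim F(Y_1\times_X\cdots\times_XY_n)=\int_{LX}\prod_i\,[LY_i/LX].
\end{equation}

\begin{lemma}\label{growth}
Given $Y_1,\dots,Y_r$ over $X$, there is a constant $C$ such that for all $n\ge1$,
\[ \sum_{i_1,\dots,i_n}\dim F(Y_{i_1}\times_X\cdots\times_XY_{i_n})\le C^n . \]
\end{lemma}

\begin{proof}
The sum is $\int_{LX}t^n$, where $t=\sum_i[LY_i/LX]$. Since $t$ satisfies a monic polynomial, this sequence of integers satisfies a monic linear recurrence over $k$. Applying a $\Q$-linear retraction $k\to\Q$ gives one over $\Q$.
\end{proof}

\subsection{Semisimplicity}

We use two known results about our field $k$:
\begin{itemize}
\item {\bf Deligne's theorem} \cite[0.5, 0.6]{Deligne}. Suppose a rigid abelian $k$-linear symmetric monoidal category with $\End(1)=k$ is generated by an object whose tensor powers have exponentially bounded length. Then it has a $k$-linear symmetric monoidal functor to finite-dimensional super vector spaces.
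\item {\bf Kostant's theorem} \cite[Theorem 3.3]{Kostant}. A finite-dimensional cocommutative Hopf superalgebra has the form $k[\Gamma]\ltimes\bigwedge\mathfrak g$, where $\Gamma$ is a finite group and $\mathfrak g$ is a space of odd primitive elements.
\end{itemize}

Fix $X$ and a point $x$ of $F(X)$. For $S$ over $X$, put $\chi_x(S)=x([S/X])$. Take formal $k$-linear combinations of morphisms in $\Span(\cC_{/X})$, and identify each endomorphism $S$ of the unit object with the scalar $\chi_x(S)$. Then divide by the tensor ideal of {\bf negligible} morphisms: those $f$ with $\tr(gf)=0$ for all $g$. Finally, adjoin finite direct sums and split idempotents. We obtain a rigid symmetric monoidal category $\cA_x$, with $\End(1)=k$ and nondegenerate trace pairings.

\begin{lemma}\label{abelian}
The category $\cA_x$ is semisimple abelian, and the tensor powers of any object have exponentially bounded length.
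\end{lemma}

\begin{proof}
A span between $Y$ and $Y'$ is an object over $W=Y\times_XY'$. The trace pairing of two such spans is
\[ \chi_x(S\times_WS')=x\bigl(w_!([S/W]\,[S'/W])\bigr), \]
where $w\maps W\to X$. So $\sum c_iS_i$ is negligible whenever $\sum c_i[S_i/W]=0$. Hence $\dim\Hom(Y,Y')\le\dim F(W)$. By Lemma \ref{growth}, $\dim\End(V^{\otimes n})$ is exponentially bounded for every $V\in\cA_x$.

Now we use the argument of \cite{Schrijver,EP}. Suppose a nilpotent endomorphism of $V$ has nonzero trace. Let $g$ be its highest power with nonzero trace, so that $\tr(g^i)=0$ for $i\ge2$. For permutations $\sigma,\tau\in S_n$, the trace of $\sigma^{-1}\tau g^{\otimes n}$ is then $\tr(g)^n$ if $\sigma=\tau$, and $0$ otherwise. Thus $\dim\End(V^{\otimes n})\ge n!$, a contradiction.

So the radical of $\End(V)$ is negligible, hence zero. An idempotent-complete additive category with finite-dimensional semisimple endomorphism algebras is semisimple abelian \cite[Lemma 2]{Jannsen}. In such a category, the length of an object is at most the dimension of its endomorphism algebra.
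\end{proof}

\begin{lemma}\label{powers}
Let $G$ be a group object in the homotopy category of $\cC_{/X}$. Let $G[m]$ be the pullback of its unit $X\to G$ along its $m$th power map. There are integers $d\ge0$ and $N\ge1$ such that
\[ \chi_x(G[m])=m^d \]
for all $m\ge1$ prime to $N$. Moreover, $d=0$ if and only if $\chi_x(G)\ne0$.
\end{lemma}

\begin{proof}
Pulling back along the structure maps makes $G$ a commutative Hopf algebra in $\cA_x$. Deligne's theorem, applied to the subcategory generated by $G$, turns it into a finite-dimensional commutative Hopf superalgebra $H$. Write $\varepsilon$ for its counit. Pushing forward along $G\to X$ and along the unit gives $\lambda\maps H\to k$ and $\delta\in H$. Composing spans, we find
\[ \lambda(\delta)=1,\qquad a\delta=\varepsilon(a)\delta,\qquad \lambda(1)=\chi_x(G),\qquad \lambda([m]^*\delta)=\chi_x(G[m]), \]
where $[m]$ is the power map. Also, the first projection and the multiplication exhibit $G\times_XG$ as a pullback over $X$. Base change for this square says that $\lambda$ is a left integral: $\xi\lambda=\xi(1)\lambda$ for all $\xi\in H^*$.

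Write $H^*=k[\Gamma]\ltimes\bigwedge\mathfrak g$, and put $N=|\Gamma|$ and $d=\dim\mathfrak g$. The local factors of $H$ are indexed by $\Gamma$, and the one at the identity is $\bigwedge\mathfrak g^*$. The equation $a\delta=\varepsilon(a)\delta$ puts $\delta$ in the top degree of this factor. If $m$ is prime to $N$, only the identity of $\Gamma$ has trivial $m$th power, so $[m]^*$ maps this factor to itself. It acts on $\mathfrak g^*$ as multiplication by $m$. Thus $[m]^*\delta=m^d\delta$, which proves the formula.

The left integrals are the multiples of $(\sum_{\gamma\in\Gamma}\gamma)\,\xi_1\cdots\xi_d$, for a basis $\xi_i$ of $\mathfrak g$. Since $\lambda\ne0$, we have $\lambda(1)\ne0$ exactly when $d=0$.
\end{proof}

\begin{thm}\label{reduced}
Each algebra $F(X)$ is a product of copies of $k$.
\end{thm}

\begin{proof}
Let $M=S^1\cup_me^2$ be the cofiber of a map of degree $m$ on the circle. For any $Z\in\cC$, the objects $Z^{S^1}$ and $Z^{S^2}$ are groups over $Z$, and
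\[ Z^{S^1}[m]=Z^M,\qquad Z^{S^2}[m]=Z^{\Sigma M}. \]
Fix a point $x$ of $F(X)$. Apply Lemma \ref{powers} to $X^{S^1}$ and $X^{S^2}$ at $x$, obtaining exponents $d_1$ and $d_2$. Apply it also to $(LX)^{S^1}$ at each of the finitely many points of $F(LX)$. Choose $m>1$ prime to all the resulting integers $N$.

For pointed $K$ we have $L(X^K)\simeq(LX)^K$ over $LX$. So in $F(LX)$,
\[ s:=[L(X^{S^1})/LX]=e_{LX},\qquad t:=[L(X^M)/LX]=[(LX)^M/LX]. \]
On a local factor that is a field, $s\ne0$ by Lemma \ref{handle}, so $t=1$ by Lemma \ref{powers}. On the other local factors $s^2=0$. Therefore $ts^2=s^2$. Putting $R=X^{S^1}\times_XX^{S^1}$, Equation \ref{dimension} gives
\[ \dim F(X^M\times_XR)=\dim F(R). \]
The projection $X^M\times_XR\to R$ has a section, so pullback along it is injective, and hence bijective. Since $R\to X$ also has a section, $p\maps X^M\to X$ is a retract of this projection. So $p^*$ is bijective.

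Let $\sigma\maps X\to X^M$ be the constant section, so that $\sigma^*$ is inverse to $p^*$. Then $\sigma_!1=p^*\sigma^*\sigma_!1$. By base change, $\sigma^*\sigma_!1=[X^{\Sigma M}/X]$. Hence
\[ 1=p_!\sigma_!1=[X^M/X]\,[X^{\Sigma M}/X]. \]
Evaluating at $x$ gives $1=m^{d_1+d_2}$. So $d_1=0$, which means $x(e_X)\ne0$. By Lemma \ref{handle}, the local factor at $x$ is a field.
\end{proof}

\noindent
For super vector spaces, Equation \ref{dimension} computes only the superdimension, and an injection between spaces of equal superdimension need not be onto. This leaves room for Proposition \ref{super}.

\subsection{Building a Model}

Let $P(X)$ be the set of points of $F(X)$, so that $F(X)=k^{P(X)}$. Then $P$ is a functor from $\cC$ to finite sets, and it preserves finite products. Put $\mu(x)=\int_X\delta_x$. This is nonzero because the pairing is nondegenerate, and adjointness shows that $f_!$ is given by Equation \ref{push}. For $W=X\times_ZY$, base change now says that whenever $x$ and $y$ have the same image $z$,
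\begin{equation}\label{summed}
 \sum_{w\in P(W)\text{ over }(x,y)}\mu(w)=\frac{\mu(x)\,\mu(y)}{\mu(z)} .
\end{equation}

\begin{proposition}\label{model}
There is a model $\Phi$ with $\pi_0\Phi\cong P$.
\end{proposition}

\begin{proof}
The right side of Equation \ref{summed} is nonzero, so $P(W)\to P(X)\times_{P(Z)}P(Y)$ is onto. Lemma \ref{brown} gives a functor $\Phi$ to $\infty$-groupoids that preserves finite limits and has $\pi_0\Phi\cong P$.

Suppose some $\pi_j(\Phi X,x)$ is infinite, with $j\ge1$. Let $K_n$ be a wedge of $n$ copies of $S^j$. The set $P(X^{K_n})=\pi_0\Map(K_n,\Phi X)$ contains the set of $\pi_1$-orbits of $n$-tuples in this group. The pattern of equal entries in a tuple is constant on orbits, and every partition of $\{1,\dots,n\}$ occurs as such a pattern. The number of partitions grows faster than any exponential. But $X^{K_n}$ is the $n$th power of $X^{S^j}$ over $X$, so this contradicts Lemma \ref{growth}.
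\end{proof}

\subsection{Weights}

It remains to compare Equations \ref{weight} and \ref{summed}. We do this by spreading $\mu$ over homotopy fibers, where it resembles a measure in the sense of Harman and Snowden \cite{HS}.

\begin{lemma}\label{weights}
Let $\Phi$ be a model. Let $\mu$ assign a nonzero scalar to each component of each $\Phi X$, with $\mu=1$ for terminal $X$. Then $\mu$ is a weight if and only if Equation \ref{summed} holds for all pullback squares, with $P=\pi_0\Phi$.
\end{lemma}

\begin{proof}
Either condition makes $\mu$ invariant under equivalences in $\cC$, as we see by taking $Y=Z=1$. Fix $Z$ and a base point $z\in\Phi Z$, and let $G=\pi_1(\Phi Z,z)$. For $V$ over $Z$, let $E(V)$ be the set of components of the homotopy fiber of $\Phi V$ over $z$. This is a finite $G$-set, and $E(V\times_ZV')=E(V)\times E(V')$. Its orbits correspond to the components $v$ of $\Phi V$ over $z$, and have size $[z:v]$. For $a$ in the orbit $v$, put
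\[ \nu(a)=\frac{\mu(v)}{\mu(z)\,[z:v]} . \]
Equation \ref{weight} says that $\nu(a,b)=\nu(a)\nu(b)$ for all $a\in E(X)$ and $b\in E(Y)$. Equation \ref{summed} is the sum of this identity over $Ga\times Gb$. So the first implies the second.

Conversely, assume Equation \ref{summed}. Let $U$ be a product over $Z$ of copies of $X$ and $Y$, chosen so that some tuple $u\in E(U)$ lists each element of $E(X)$ and of $E(Y)$ exactly once. For each $g\in G$, some permutation of the factors of $U$ carries $u$ to $gu$. So for any $V$ and $c\in E(V)$ we have $\nu(c,gu)=\nu(c,u)$. Being $G$-invariant, $\nu$ is then constant on $Gc\times Gu$, and Equation \ref{summed} gives
\begin{equation}\label{split}
 \nu(c,u)=\nu(c)\,\nu(u).
\end{equation}

Now regard $X\times_ZY\times_ZU$ as the pullback of $X\times_ZU$ and $Y\times_ZU$ over $U$. The stabilizer of $u$ acts trivially on $E(X)$ and $E(Y)$. So the orbit of $(a,b,u)$ is the only one lying over the orbits of $(a,u)$ and $(b,u)$, and all these orbits have size $|Gu|$. Equation \ref{summed} for this square therefore reads
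\[ \nu(a,b,u)\,\nu(u)=\nu(a,u)\,\nu(b,u). \]
Using Equation \ref{split} three times and cancelling $\nu(u)^2$, we get $\nu(a,b)=\nu(a)\nu(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Given a weighted model, the operators defining $D_{\Phi,\mu}$ are clearly functorial and obey the K\"unneth and projection formulas. They obey base change by Lemma \ref{weights}. So $D_{\Phi,\mu}$ is a symmetric monoidal functor. By Theorem \ref{reduced}, Proposition \ref{model} and Lemma \ref{weights}, every symmetric monoidal functor is isomorphic to one of these.

A monoidal natural isomorphism $D_{\Phi,\mu}\cong D_{\Phi',\mu'}$ is a family of algebra isomorphisms commuting with all $f^*$ and $f_!$. This is the same as a natural bijection $\pi_0\Phi\cong\pi_0\Phi'$ that preserves weights. Write $\Phi$ as a filtered colimit of functors $\Map(K_\alpha,-)$. By the Yoneda lemma, the space of maps $\Phi\to\Phi'$ is $\lim\Phi'K_\alpha$, while the set of maps $\pi_0\Phi\to\pi_0\Phi'$ is $\lim\pi_0\Phi'K_\alpha$. By Lemma \ref{limits}, $\pi_0$ is thus fully faithful on the homotopy category of models. This proves the equivalence.

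Finally, suppose all objects are truncated. Models preserve truncatedness, so the product (\ref{hcard}) is finite. If we take it as $\mu$, the long exact sequence of a fibration shows that $\nu(a)$ is the homotopy cardinality of the component $a$ of the fiber. This is multiplicative, so $\mu$ is a weight.

The ratio $r$ of two weights satisfies $r(w)r(z)=r(x)r(y)$. We claim that $r(x)=r(fx)$ for every $n$-truncated map $f\maps X\to Z$. For $n=-2$, $f$ is an equivalence and this is clear. Otherwise the diagonal $\Delta\maps X\to X\times_ZX$ is $(n-1)$-truncated, so $r(\Delta x)=r(x)$ by induction. Then $r(\Delta x)\,r(fx)=r(x)^2$ proves the claim. Taking $Z=1$ gives $r=1$.
\end{proof}

\appendix
\section{Two Lemmas on $\infty$-Groupoids}\label{appendix}

The first lemma is known; see \cite[Section 2.3]{DAG}. We include a proof for convenience.

\begin{lemma}\label{limits}
For a cofiltered diagram of almost finite $\infty$-groupoids $X_\alpha$, the map $\pi_0\lim X_\alpha\to\lim\pi_0X_\alpha$ is bijective.
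\end{lemma}

\begin{proof}
We may index the diagram by a poset $A$ \cite[Section 5.3.1]{HTT}. We first show that the limit is nonempty if every $X_\alpha$ is. Points of the limit are sections of the associated left fibration over the nerve of $A$, and we may take this fibration to be minimal \cite[Section 2.3.3]{HTT}. The lifts of a simplex with prescribed boundary then correspond to the components of a finite limit of the $X_\alpha$ and points, so they are finite in number. By induction, there are finitely many sections over any finite subcomplex. There is at least one, since the subcomplex lies in the nerve of a subposet with an initial object. A cofiltered limit of nonempty finite sets is nonempty, so a global section exists.

For surjectivity, apply this to a compatible family of components. For injectivity, apply it to the spaces of paths between the images of two points of the limit.
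\end{proof}

The second lemma follows Brown's construction \cite{Brown}, using compactness as Sullivan did \cite{Sullivan}.

\begin{lemma}\label{brown}
Let $P$ be a functor from $\cC$ to finite sets that preserves finite products, and for which $P(X\times_ZY)\to P(X)\times_{P(Z)}P(Y)$ is always onto. Then $P\cong\pi_0\Phi$ for some functor $\Phi$ to $\infty$-groupoids that preserves finite limits.
\end{lemma}

\begin{proof}
We use the $\infty$-category $\Pro(\cC)$, which has all small limits; see \cite[Section 5.3.5]{HTT} for the dual statements. Extend $P$ to a functor from $\Pro(\cC)$ to profinite sets that preserves cofiltered limits. The extension preserves arbitrary products of objects of $\cC$. Any diagram $X\to Z\leftarrow Y$ in $\Pro(\cC)$ is a cofiltered limit of such diagrams in $\cC$ \cite[Proposition 5.3.5.15]{HTT}. So by compactness the extension has the same surjectivity property as $P$.

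Let $K_0$ be the product of one copy of $X$ for each $X\in\cC$ and each $x\in P(X)$. Let $u_0\in P(K_0)$ be the tautological element. Given $K_n$ and $u_n\in P(K_n)$, consider all pairs of homotopy classes $f,g\maps K_n\to X$ with $X\in\cC$ and $fu_n=gu_n$. They assemble into two maps from $K_n$ to a product $Y$, which agree on $u_n$. Let $K_{n+1}=K_n\times_{Y\times Y}Y$ be their equalizer. By surjectivity, $u_n$ lifts to some $u_{n+1}\in P(K_{n+1})$.

Let $K=\lim K_n$, with $u=(u_n)\in P(K)$, and put $\Phi=\Map(K,-)$. Evaluation at $u$ gives a natural map
\[ \pi_0\Phi X=\operatorname{colim}_n\,\pi_0\Map(K_n,X)\to P(X). \]
It is surjective by the choice of $K_0$, and injective by the choice of the $K_{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} J.\ Baez and J.\ Dolan, From finite sets to Feynman diagrams, in {\sl Mathematics Unlimited---2001 and Beyond}, Springer, Berlin, 2001, pp.\ 29--50.

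\bibitem{BHW} J.\ Baez, A.\ Hoffnung and C.\ Walker, Higher dimensional algebra VII: groupoidification, {\sl Theory Appl.\ Categ.\ }{\bf 24} (2010), 489--553. Also available as arXiv:0908.4305.

\bibitem{BO} L.\ Barker and \.I.\ A.\ \"O\u{g}\"ut, Some deformations of the fibred biset category, {\sl Turkish J.\ Math.\ }{\bf 44} (2020).

\bibitem{Bouc} S.\ Bouc, {\sl Biset Functors for Finite Groups}, Lecture Notes in Mathematics {\bf 1990}, Springer, Berlin, 2010.

\bibitem{Brown} E.\ H.\ Brown, Cohomology theories, {\sl Ann.\ Math.\ }{\bf 75} (1962), 467--484.

\bibitem{Deligne} P.\ Deligne, Cat\'egories tensorielles, {\sl Moscow Math.\ J.\ }{\bf 2} (2002), 227--248.

\bibitem{EP} P.\ Etingof and D.\ Penneys, Rigidity of non-negligible objects of moderate growth in semisimple braided categories. Available as arXiv:2412.17681.

\bibitem{FMP} J.\ Faria Martins and T.\ Porter, A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids. Available as arXiv:2301.02491.

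\bibitem{FLS} M.\ Freedman, L.\ Lov\'asz and A.\ Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, {\sl J.\ Amer.\ Math.\ Soc.\ }{\bf 20} (2007), 37--51.

\bibitem{FN} C.\ Frohman and A.\ Nicas, The Alexander polynomial via topological quantum field theory, in {\sl Differential Geometry, Global Analysis, and Topology}, CMS Conf.\ Proc.\ {\bf 12}, 1991, pp.\ 27--40.

\bibitem{GKT} I.\ G\'alvez-Carrillo, J.\ Kock and A.\ Tonks, Homotopy linear algebra, {\sl Proc.\ Roy.\ Soc.\ Edinburgh A} {\bf 148} (2018), 293--325. Also available as arXiv:1602.05082.

\bibitem{HS} N.\ Harman and A.\ Snowden, Oligomorphic groups and tensor categories. Available as arXiv:2204.04526.

\bibitem{Harpaz} Y.\ Harpaz, Ambidexterity and the universality of finite spans, {\sl Proc.\ London Math.\ Soc.\ }{\bf 121} (2020), 1121--1170. Also available as arXiv:1703.09764.

\bibitem{Jannsen} U.\ Jannsen, Motives, numerical equivalence, and semi-simplicity, {\sl Invent.\ Math.\ }{\bf 107} (1992), 447--452.

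\bibitem{Kim} M.\ Kim, A pair of homotopy-theoretic version of TQFT's induced by a Brown functor. Available as arXiv:2006.10438.

\bibitem{Knop} F.\ Knop, Tensor envelopes of regular categories, {\sl Adv.\ Math.\ }{\bf 214} (2007), 571--617.

\bibitem{KM1} J.\ Kock and J.\ M.\ M\o ller, Signs in objective linear algebra, exemplified with exterior powers and determinants. Available as arXiv:2603.19437.

\bibitem{KM2} J.\ Kock and J.\ M.\ M\o ller, Groupoid $G$-spans and matrices over group rings. Available as arXiv:2603.20787.

\bibitem{Kostant} B.\ Kostant, Graded manifolds, graded Lie theory, and prequantization, in Lecture Notes in Mathematics {\bf 570}, Springer, Berlin, 1977, pp.\ 177--306.

\bibitem{HTT} J.\ Lurie, {\sl Higher Topos Theory}, Princeton U.\ Press, Princeton, 2009.

\bibitem{DAG} J.\ Lurie, Derived algebraic geometry XIII: rational and $p$-adic homotopy theory, preprint, 2011.

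\bibitem{Morton} J.\ Morton, 2-vector spaces and groupoids. Available as arXiv:0810.2361.

\bibitem{Quinn} F.\ Quinn, Lectures on axiomatic topological quantum field theory, in {\sl Geometry and Quantum Field Theory}, American Mathematical Society, Providence, 1995, pp.\ 323--453.

\bibitem{Schrijver} A.\ Schrijver, Characterizing partition functions of the edge-coloring model by rank growth, {\sl J.\ Combin.\ Theory A} {\bf 136} (2015), 164--173.

\bibitem{Sullivan} D.\ Sullivan, Genetics of homotopy theory and the Adams conjecture, {\sl Ann.\ Math.\ }{\bf 100} (1974), 1--79.

\bibitem{Whistler} W.\ Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank. Available as arXiv:2607.27198.

\end{thebibliography}
\end{document}
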